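\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{fact}[lemma]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\To}{\Rightarrow}
\newcommand{\BG}{\mathcal{G}}
\newcommand{\Act}{\mathrm{Act}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\Arg}{\mathrm{arg}}
\newcommand{\capt}{\mathrm{cap}}
\newcommand{\nm}{\mathrm{nm}}
\newcommand{\cut}{\mathrm{cut}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\var}{\mathsf{var}}
\newcommand{\Church}{\mathrm{Church}}

\title{B\"ohm Trees with Binders and Tree-width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By Ong's theorem, the trees generated by simply typed recursive programs have decidable monadic second-order (MSO) theories. At higher types these trees contain bound variables, and Clairambault and Murawski showed that decidability can fail once the logic sees which abstraction binds which occurrence. We determine exactly when it fails. For every closed $\lambda Y$-term, either the B\"ohm tree with its binding edges has every finite graph as a minor and an undecidable MSO theory, or it has finite tree-width and is MSO-interpretable in the tree of an ordinary recursion scheme, which can be computed from the term. In particular, MSO model checking with binders is decidable for all terms whose B\"ohm tree is affine, or is planar together with its binding edges. Finally, we show that a simply typed function on Church words pulls MSO properties back to effectively regular languages precisely when its outputs have bounded tree-width. In that case the MSO theory of the output extends continuously to profinite words.
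\end{abstract}

\section{Introduction}

In this paper, we determine which higher-order programs can be model checked against monadic second-order logic (MSO) when the logic has access to variable binding.

The question comes from higher-order language theory. Under the Church encoding, words and trees are closed $\lambda$-terms of certain simple types, and automata are interpretations in finite models. Such interpretations exist at every type. This leads to Salvati's regular languages of $\lambda$-terms \cite{Sal09,MN24} and to their Stone duals, the profinite $\lambda$-terms of van Gool, Melli\`es and Moreau \cite{GMM23}. The latter authors construct an idempotent power operator $\Omega_B$ at every type $B$, and ask how it relates to the fixpoint operator $Y$ of higher-order model checking.

At the types of words and trees, both operators come with a logic. An MSO sentence defines a regular language, and so has a truth value on every profinite word. And by Ong's theorem \cite{Ong06}, the infinite tree defined by a $\lambda Y$-term has a decidable MSO theory. Our aim is to find how far these two statements extend to arbitrary types.

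\subsubsection*{B\"ohm trees as graphs}
At a general type, a normal form is a tree together with a function sending each variable occurrence to its binder. We write $\BG(T)$ for the $\eta$-long B\"ohm tree of a closed $\lambda Y$-term $T$, with one additional edge from each occurrence to its binder, and call it the \emph{B\"ohm graph} of $T$. MSO over $\BG(T)$ can say, for instance, that two occurrences belong to the same variable, or that a set of occurrences meets every variable exactly once.

Two examples show what may happen. Take $\nu:(o\To o)\To o$, $f:o\To o\To o$ and $c:o$, abbreviate $\nu(\lambda z.M)$ to $\nu z.M$, and let
\[
\Phi=\lambda g\,t.\ \nu z.\ g\,(f\,z\,t)
\qquad\text{and}\qquad
\Psi=\lambda g\,t.\ \nu z.\ f\,t\,(g\,(f\,z\,t))\ .
\]
With $t_0=c$ and $t_i=f\,z_i\,t_{i-1}$, we have
\[
\Phi^n\,\mathrm{id}\ c=\nu z_1\dots\nu z_n.\,t_n\ ,
\qquad
\Psi^n\,\mathrm{id}\ c=\nu z_1.\,f\,t_0\,(\nu z_2.\,f\,t_1\,(\cdots\nu z_n.\,f\,t_{n-1}\,t_n))\ .
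\]
The terms of the first family are ladders. They have tree-width at most $2$, although no fixed supply of variable names suffices to write them. In the second family, for $n\ge 2r$, each of the $r$ disjoint subterms $t_r,\dots,t_{2r-1}$ mentions all of $z_1,\dots,z_r$, which gives a $K_{r,r}$ minor. A single $\lambda Y$-term can hang all the members of either family along an infinite branch.

\subsubsection*{The dichotomy}
Clairambault and Murawski \cite{CM13} showed that the MSO theory of a B\"ohm graph can be undecidable. Our main result says that the pattern in the second example is the only possible cause.

\medbreak\noindent\textbf{Theorem A.}
\emph{For every closed $\lambda Y$-term $T$, of any type, the following are equivalent:}
\begin{enumerate}
\item \emph{some finite graph is not a minor of $\BG(T)$;}
\item \emph{$\BG(T)$ has finite tree-width;}
\item \emph{$\BG(T)$ is MSO-interpretable in the tree generated by an ordinary higher-order recursion scheme;}
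\item \emph{the MSO theory of $\BG(T)$ is decidable.}
\end{enumerate}

\noindent
Here ``ordinary'' means that all terminals are of first order, so that the generated tree has no binders. For graphs in general, neither (1)$\Rightarrow$(2) nor (2)$\Rightarrow$(4) holds: grids are planar, and a labelled path can have an undecidable theory. The theorem is also uniform in $T$.

\medbreak\noindent\textbf{Theorem B.}
\emph{There is an algorithm which, given $T$ and an MSO sentence $\varphi$, halts exactly when $\BG(T)$ has finite tree-width, and then decides whether $\BG(T)\models\varphi$. It halts in particular when $\BG(T)$ is planar, and when there is a bound on the number of occurrences of each variable in the B\"ohm tree.}
\medbreak

\noindent
These hypotheses concern only the output. The program itself may copy and discard its arguments freely, at any order, and it need not be safe.

The proof studies the closures built while $T$ is evaluated. Using finite monotone models and Ramsey's theorem, we show that a closure which is run many times, each time producing the same large set of variables, forces a large $K_{r,r}$ minor. If there is no such minor, every closure has only boundedly many runs that produce many variables. We move each of those runs to the place where the closure was created, and leave the other runs where they were called. This rearranges the computation into a new tree, which carries a tree decomposition of $\BG(T)$ and can be interpreted in the tree of an ordinary scheme.

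\subsubsection*{Back to profinite words}
Let $\Delta$ be a finite alphabet, and write $\Church_\Delta[D]$ for the type of Church words with $D$ substituted for the base type. Given a closed simply typed term
\[
M\ :\ \Church_\Delta[D_1]\To\cdots\To\Church_\Delta[D_l]\To A
\]
and a word $w$, let $M_w$ be the normal form of $M$ applied to $l$ copies of $w$.

\medbreak\noindent\textbf{Theorem C.}
\emph{If the graphs $\BG(M_w)$ have bounded tree-width, then for every MSO sentence $\varphi$ the language $\{w\mid\BG(M_w)\models\varphi\}$ is regular, and an automaton for it can be computed from $M$ and $\varphi$. Otherwise it is undecidable, given $\varphi$, whether this language is empty.}
\medbreak

\noindent
In the first case, the MSO theory of $M_w$ extends continuously to profinite words $w$. As we explain in \S\ref{sec:profinite}, this gives a decidable limit theory to every expression built from the operators $\Omega_B$ whose finite approximants have bounded tree-width. The proof goes through $Y$: it applies our construction to a recursive program which lists all the terms $M_w$.

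\subsubsection*{Related works}
The closest earlier work is that of Clairambault and Murawski \cite{CM13}. Besides the undecidability result, they represent every B\"ohm tree by the tree of an ordinary scheme. Binding is encoded in that tree, but is not in general MSO-definable in it. The type-checking games of Tsukada and Ong \cite{TO14} and the higher-order parity automata of Melli\`es \cite{Mel17} apply to all $\lambda Y$-terms, and treat a bound variable by attaching a finite amount of information to it. We keep the whole of MSO, and characterize the programs for which this is possible.

The undecidable half of Theorem~A follows the pattern of Seese's theorem \cite{See91}, and is easy. The decidable half, which is the contribution of the paper, has first-order precedents in Courcelle's equational graphs \cite{Cou89} and in Barthelmann's theorem \cite{Bar98}, where large complete bipartite subgraphs are the only obstruction to generation by hyperedge replacement.

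Several of our tools come from elsewhere. Runs are a form of the Krivine machine computations of \cite{SW14}, and are close to the traversals of \cite{Ong06}. The finite models are those of \cite{Aeh07,SW15a,SW15b}. Our certificates are intersection type derivations in the tradition of \cite{KO09}, and schemes which mix linear and unrestricted arguments were studied in \cite{CGM18}. The paths followed in \S\ref{sec:sound} are those of the geometry of interaction \cite{Gir89}.

\subsubsection*{Overview of the paper}
We define B\"ohm graphs and runs in \S\ref{sec:graphs}. In \S\ref{sec:supports} we use finite models to bound the behaviour of closures when a minor is excluded. We introduce certificates in \S\ref{sec:cert}, show in \S\ref{sec:sound} that a certificate yields a tree decomposition and an MSO interpretation, and show in \S\ref{sec:complete} that the bounds of \S\ref{sec:supports} yield a certificate. Theorems~A and~B are proved in \S\ref{sec:dichotomy}, and Theorem~C in \S\ref{sec:profinite}.

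\section{B\"ohm graphs and runs}\label{sec:graphs}

In this section, we reduce terms of arbitrary type to schemes with a single binding constant, and describe how such schemes are evaluated.

Fix a finite set of \emph{terminals}, with types $o\To\cdots\To o\To o$, and a constant $\nu:(o\To o)\To o$. The B\"ohm tree of a closed $\lambda Y$-term of type $o$ over these constants has four sorts of nodes: terminal nodes, unary nodes $\nu z$ called \emph{binders}, \emph{variable leaves} $z$, and leaves $\bot$ standing for divergence. Its \emph{B\"ohm graph} is the structure given by the labels, the child relations, and the \emph{binding edges} from variable leaves to their binders. The identifiers $z$ are not part of the labels. Minors and tree-width refer to the undirected graph formed by the tree edges and binding edges.

For a type $B=B_1\To\cdots\To B_n\To o$, take a terminal $@_B$ of arity $n+1$ and define, as in normalization by evaluation \cite{BS91,CM13},
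\[
{\downarrow_B}M=\nu z_1\dots\nu z_n.\,M\,({\uparrow_{B_1}}z_1)\cdots({\uparrow_{B_n}}z_n)\ ,
\qquad
{\uparrow_B}z=\lambda x_1\dots x_n.\,@_B\,z\,({\downarrow_{B_1}}x_1)\cdots({\downarrow_{B_n}}x_n)\ .
\]
For a closed term $T:A$, the B\"ohm tree of ${\downarrow_A}T$ is the $\eta$-long B\"ohm tree of $T$, written with one binder for each abstraction and one node $@_B$ for each application of a head variable. We define $\BG(T)$ to be the B\"ohm graph of ${\downarrow_A}T$. It therefore suffices to consider terms of type $o$ over terminals and $\nu$.

\begin{definition}
A \emph{patch} is a finite set of nodes which is connected by tree edges. An \emph{$r$-biclique} consists of $r$ binders and $r$ pairwise disjoint patches, such that each patch contains none of these binders, and contains a variable leaf bound by each of them.
\end{definition}

\begin{lemma}\label{lem:wild}
If a B\"ohm graph has an $r$-biclique for every $r$, then it has every finite graph as a minor, and its MSO theory is undecidable.
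\end{lemma}

\begin{proof}
Contracting the patches gives a $K_{r,r}$ minor, and hence a $K_r$ minor.

Three finite sets of nodes $Z,P,E$ define a finite bipartite graph with sides $Z$ and $P$: join $z$ to $p$ if some leaf in $E$ is bound by $z$ and has $p$ as its nearest ancestor in $P$. Every finite bipartite graph arises in this way from a large biclique, with $P$ consisting of top nodes of patches. Finiteness of a set is MSO-definable in a finitely branching tree, by K\"onig's lemma. So finite satisfiability of first-order sentences over bipartite graphs, which is undecidable by Trakhtenbrot's theorem, reduces to the MSO theory.
\end{proof}

\begin{definition}
A \emph{scheme} is a finite set of nonterminals. Each nonterminal $F$ has a list $\bar x$ of \emph{captured} variables, a list $\bar y$ of \emph{formal} variables, all typed and distinct, and one rule
\begin{equation}\label{eq:rule}
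F\,\bar x\,\bar y\ \to\ h\ (G_1\,\bar x\,\bar y)\cdots(G_m\,\bar x\,\bar y)
\end{equation}
with right-hand side of type $o$. The captured variables of each nonterminal $G_j$ are $\bar x\,\bar y$. The \emph{head} $h$ is a variable of $F$, a terminal, the constant $\nu$, or a \emph{global} nonterminal, meaning one without captured variables. The \emph{type} of $F$ is that of $F\,\bar x$. One nonterminal without variables is the start symbol.
\end{definition}

Every closed $\lambda Y$-term of type $o$ can be effectively turned into a scheme with the same B\"ohm tree. First apply $\lambda$-lifting, as in \cite{SW16}, to obtain applicative rules. Then repeatedly name each argument by a new nonterminal and $\eta$-expand its rule. We fix a scheme until the end of \S\ref{sec:complete}.

\begin{definition}
The \emph{run} of the scheme is a tree $R$ in which every node \emph{activates} a \emph{closure} with a list of closures as arguments. A closure is a global nonterminal, a \emph{name} $z_v$, or a pair $(v,j)$. In the last two cases $v$ is a node, called the \emph{creator} of the closure.

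The root activates the start symbol. A node which activates a name is a \emph{variable leaf}. Any other node $v$ has a nonterminal, and an environment $\rho_v$ which maps its variables to closures. If $v$ activates a global nonterminal, that is its nonterminal. If $v$ activates $(w,j)$, its nonterminal is the $G_j$ of the rule at $w$, and $\rho_v$ extends $\rho_w$. In both cases $\rho_v$ maps the formal variables to the arguments. The children of $v$ depend on the head $h$ of its rule.
\begin{itemize}
\item If $h$ is a terminal, there are $m$ children, and the $j$-th activates $(v,j)$ without arguments.
\item If $h=\nu$, there is one child, which activates $(v,1)$ with argument $z_v$.
\item If $h$ is a variable or a global nonterminal, then $v$ is a \emph{call}. It has one child, which activates $\rho_v(h)$ or $h$ respectively, with arguments $(v,1),\dots,(v,m)$.
\end{itemize}
\end{definition}

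The \emph{run graph} is $R$ with a binding edge from each activation of $z_v$ to $v$. The B\"ohm graph is obtained from it by contracting each maximal finite chain of calls into the node that follows, and replacing each maximal infinite chain of calls by its first node, labelled $\bot$. Thus the B\"ohm graph is a minor of the run graph, and is MSO-interpretable in it.

Let $u$ be the child of a call $v_0$ whose head is a variable $x$. As long as $x$ is captured at $v_i$, let $v_{i+1}$ be the creator of the closure activated at $v_i$. This stops at a node $v_n$ where $x$ is formal, and the closure activated at $u$ is created by the parent of $v_n$. We call $v_0,\dots,v_n$ the \emph{trail} of $u$. We write $\Act(v,x)$ for the set of children of calls with head $x$ whose trail contains $v$. Three properties follow directly from the definitions.
\begin{itemize}
\item[(R1)] Every node in $\Act(v,x)$ activates $\rho_v(x)$.
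\item[(R2)] If $x$ is formal at $v$, then $\Act(v,x)$ contains all the activations of $\rho_v(x)$.
\item[(R3)] $\Act(v,x)$ is the disjoint union of the sets $\Act(u,x)$, where $u$ ranges over the activations of the closures $(v,j)$, together with the child of $v$ if the head of $v$ is $x$.
\end{itemize}

\section{Finite models and the supports of closures}\label{sec:supports}

This section shows that, in the absence of large bicliques, a closure can produce many names in only a few of its activations.

Each closure denotes an applicative term. A name or a global nonterminal denotes itself, and $(v,j)$ denotes $G_j$ applied to the terms of the closures in $\rho_v$. We label each such subterm by the closure it comes from. The \emph{term at a node} $u$ is the term of the activated closure, called its \emph{head part}, applied to the terms of the arguments. Passing from a node to its children is one rewriting step, so occurrences have residuals in the usual sense.

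\begin{definition}
A variable leaf is \emph{due to} $u$ if its name is a residual of an occurrence in the head part at $u$. The \emph{support} $\supp(u)$ is the set of names of the leaves due to $u$.
\end{definition}

A variable leaf is due to itself, so its support is a singleton.

\begin{lemma}\label{lem:support}
\begin{enumerate}
\item If $u$ is not a variable leaf, then $\supp(u)$ is the union of the sets $\supp(u')$ for $x$ captured at $u$ and $u'\in\Act(u,x)$.
\item If $u\neq u'$ activate the same closure, then no occurrence of a name in the head part at $u'$ is a residual of one in the head part at $u$. In particular, no leaf is due to both.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) An occurrence of a name in the head part lies in the value of a captured variable $x$. The rules copy this value as a whole, and the copies which reach head position are exactly the head parts at the nodes of $\Act(u,x)$. An occurrence inside a copy can become a leaf only once that copy has reached head position.

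(2) Let $\gamma$ be the closure. We may assume that $\gamma$ is a pair and that $u'$ is below $u$. As $\gamma$ is created above $u$, the head part at $u'$ is a copy of an occurrence of $\gamma$ in the term at $u$. That occurrence is not the head part, which is destroyed by the step at $u$. It is not strictly inside the head part either, since only older closures occur there. So it lies in an argument.
\end{proof}

A \emph{marking} of a term replaces each occurrence of a name by a constant of type $o$ from a finite set of \emph{marks}, one of which is \emph{blank}. Names created during evaluation are blank. In other words, we read $\nu$ as $\lambda g.\,\nu_0\,(g\ \mathrm{blank})$ for a unary terminal $\nu_0$, so that marked terms are ordinary $\lambda Y$-terms.

We use nondeterministic top-down tree automata with finite runs. Such an automaton has a trivial state which accepts any tree at once, and a run must end on every branch, either in that state or at an accepted leaf other than $\bot$. The following fact is standard; see \cite{Aeh07,SW15a}.

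\begin{fact}\label{fact:model}
For every such automaton there is a model of the $\lambda Y$-calculus, with a finite set $\mathcal{D}_B$ at every type $B$, in which the value of a closed term of type $o$ is the set of states that accept its B\"ohm tree.
\end{fact}

One takes for $\mathcal{D}_o$ the sets of states containing the trivial state, for $\mathcal{D}_{B\To B'}$ the monotone functions, and for $Y$ the least fixpoint. The value of a term is then the union of the values of the finite approximants of its B\"ohm tree.

\begin{lemma}\label{lem:modes}
There is a number $K_0$ such that the activations of any one closure have at most $K_0$ different supports.
\end{lemma}

\begin{proof}
Apply Fact~\ref{fact:model} to the property that some leaf is not blank. A name $z$ belongs to $\supp(u)$ if and only if the term at $u$ has this property when the occurrences of $z$ in its head part are marked and all other occurrences are blank. Hence $\supp(u)$ is determined by the activated closure and the values of the blank arguments. These values range over finitely many finite sets, which depend only on the scheme.
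\end{proof}

Let $d\ge1$ bound the arities of the terminals.

\begin{lemma}\label{lem:greedy}
Let $r\ge2$, and let $L_1,\dots,L_r$ be sets of $dr^2$ leaves each, in a tree whose nodes have at most $d$ children. There are pairwise disjoint patches $P_1,\dots,P_r$ such that $P_p$ contains $r$ leaves of $L_p$.
\end{lemma}

\begin{proof}
Restrict the tree to the given leaves and their ancestors. Choose a lowest node whose subtree contains at least $r$ leaves of some set $L_p$ not yet served. Let $P_p$ be this subtree, remove it, and repeat. Each removal takes at most $d(r-1)$ leaves from each unserved set. Since $dr^2-d(r-1)^2\ge r$, all $r$ sets get served.
\end{proof}

Applied to the leaves due to $r$ activations, this lemma gives patches which in general contain different names. We now use a finite model to make the names equal, one activation at a time.

\begin{lemma}\label{lem:exchange}
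For every $r\ge2$ there is a number $K_1$ such that, if $r$ distinct activations of one closure have the same support and this support has more than $K_1$ elements, then the B\"ohm graph has an $r$-biclique.
\end{lemma}

\begin{proof}
Use the marks $(p,a)$ and $(*,a)$, for $1\le p,a\le r$. For $0\le i\le r$, consider the following property of a marked tree.
\begin{quote}
$\Theta_i$: there are pairwise disjoint patches $P_1,\dots,P_r$ such that, for every $a$, the patch $P_p$ contains a leaf marked $(p,a)$ if $p\le i$, and a leaf marked $(*,a)$ if $p>i$.
\end{quote}
An automaton with finite runs recognizes $\Theta_i$ by guessing the patches. Take the model of Fact~\ref{fact:model} for the disjoint union of these $r+1$ automata.

Let $u_1,\dots,u_r$ be the activations, listed by nondecreasing depth, let $\gamma$ be their closure, and let $Z$ be their support. We take $K_1\geq 1$, so that $\gamma$ is a pair, with some creator $w$. Order $Z$ linearly. For a subset $J\subseteq Z$ of size $r$, write $J(a)$ for its $a$-th element. Let $\gamma^{i,J}$ be the term of $\gamma$ in which each $J(a)$ is marked $(i,a)$ and the other names are blank.

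Colour $J$ by the values of $\gamma^{1,J},\dots,\gamma^{r,J}$. The number of colours is bounded in terms of $r$ and the scheme. By Ramsey's theorem, for $K_1$ large enough there is a set $Z'\subseteq Z$ of size $dr^2$ whose $r$-element subsets all have the same colour. Fix one such subset $J$.

We work in the B\"ohm tree $\mathcal{T}$ of the term at $w$. It contains all the leaves due to $u_1,\dots,u_r$, and none of the binders of $Z$. For each $p$ and each name in $Z'$, choose a leaf with that name which is due to $u_p$. By Lemma~\ref{lem:greedy}, there are disjoint patches $P_p$ and $r$-element sets $J_p\subseteq Z'$ such that $P_p$ contains, for each name in $J_p$, a leaf with that name due to $u_p$.

For $0\le i\le r$, define a marking $\kappa_i$ of the variable leaves of $\mathcal{T}$:
\begin{itemize}
\item a leaf due to $u_p$, with $p\le i$, and named $J_p(a)$ is marked $(p,a)$;
\item a leaf due to none of $u_1,\dots,u_i$ and named $J(a)$ is marked $(*,a)$;
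\item every other leaf is blank.
\end{itemize}
This is well defined by Lemma~\ref{lem:support}(2). By the choice of the sets $J_p$, the marking $\kappa_r$ satisfies $\Theta_r$. We claim that if $\kappa_i$ satisfies $\Theta_i$, with $i\geq1$, then $\kappa_{i-1}$ satisfies $\Theta_{i-1}$.

None of $u_1,\dots,u_{i-1}$ is below $u_i$. Hence the restriction of $\kappa_i$ to the leaves below $u_i$ is induced by a marking of the term at $u_i$. By Lemma~\ref{lem:support}(2), the head part of this marked term is $\gamma^{i,J_i}$. Replace it by $\gamma^{i,J}$, which has the same value. The subtree below $u_i$ keeps its shape and its set of accepting states, and the rest of $\mathcal{T}$ is unchanged. So the new marking still satisfies $\Theta_i$. In the new marking, every leaf marked $(i,a)$ or $(*,a)$ is named $J(a)$ and is due to none of $u_1,\dots,u_{i-1}$, so $\kappa_{i-1}$ marks it $(*,a)$. The marks $(p,a)$ with $p<i$ are the same as in $\kappa_{i-1}$. This proves the claim.

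Thus $\kappa_0$ satisfies $\Theta_0$, which gives an $r$-biclique on the binders of $J$.
\end{proof}

\begin{prop}\label{prop:bounded}
Suppose that the B\"ohm graph has no $r$-biclique, for some $r\geq2$. Then there is $K\ge1$ such that, for every closure, its activations have at most $K$ different supports, and at most $K$ of its activations have a support with more than $K$ elements.
\end{prop}

\begin{proof}
Take $K=\max(rK_0,K_1)$, and apply Lemmas~\ref{lem:modes} and~\ref{lem:exchange}.
\end{proof}

\section{Certificates}\label{sec:cert}

We now introduce finite objects which describe how to rearrange a run. A certificate splits every variable into finitely many copies. An \emph{affine} copy is used at most once. A \emph{static} copy may be used freely, but must declare the colours of the names it contains. We fix a finite set $C$ of \emph{colours}, which is part of the certificate.

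\begin{definition}
An \emph{entry} $e$ of type $B_1\To\cdots\To B_n\To o$ consists of
\begin{itemize}
\item a kind, affine or static, and in the static case a set $N(e)\subseteq C$;
\item for each $j\le n$, a finite list of entries of type $B_j$;
\item a partial function $\delta(e)$ from $C$ to $\{\mathsf{above},\mathsf{below}\}$.
\end{itemize}
We write $\Arg(e)$ for the union of the sets $\col(e')$ over the entries $e'$ in the lists of $e$, where $\col(e')=N(e')$ if $e'$ is static and $\col(e')=\Arg(e')$ if $e'$ is affine. For $k\in C$, we write $\var_k$ for the static entry of type $o$ with $N=\{k\}$ and $\delta=\{k\mapsto\mathsf{above}\}$.
\end{definition}

The function $\delta(e)$ will label an edge of the rearranged tree. It says which colours cross that edge, and on which side their binders lie.

\begin{definition}
A \emph{state} $q=(F,e,\Gamma)$ consists of a nonterminal $F$, an entry $e$ of the type of $F$, and for each captured variable $x$ a finite list $\Gamma(x)$ of entries of the type of $x$. Let $\col(\Gamma)$ be the union of $\col(e')$ over the entries $e'$ of $\Gamma$. We require:
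\begin{itemize}
\item[(S1)] $\col(\Gamma)\cup\Arg(e)\subseteq\dom\,\delta(e)$;
\item[(S2)] if $e$ is static, then so is every entry of $\Gamma$, and $\col(\Gamma)\subseteq N(e)\subseteq\dom\,\delta(e)$.
\end{itemize}
The \emph{slots} of a captured variable $x$ are the positions in $\Gamma(x)$. The slots of the $j$-th formal variable are the positions in the $j$-th list of $e$.
\end{definition}

\begin{definition}
Let $q=(F,e,\Gamma)$ be a state, and let \eqref{eq:rule} be the rule of $F$. A \emph{refined rule} for $q$ first determines $m$ \emph{argument lists} of entries, as follows.
\begin{itemize}
\item If $h$ is a variable, the refined rule chooses a slot of $h$, the \emph{head slot}, and we call its entry $e_0$. If $h$ is global, it chooses a state $(h,e_0,\emptyset)$ with $e_0$ static. In both cases the argument lists are the lists of $e_0$.
\item If $h$ is a terminal, it chooses $m$ lists, each consisting of one affine entry of type $o$.
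\item If $h=\nu$, it chooses a colour $k$, and one list consisting of one affine entry of type $o\To o$. The list of that entry must be empty or equal to $(\var_k)$.
\end{itemize}
Then, for each \emph{argument position} $s$ in the $j$-th argument list, with entry $e_s$, it chooses a state $q_s=(G_j,e_s,\Gamma_s)$, and a map from the captured slots of $q_s$ to the slots of $q$ which preserves variables and entries. Two conditions must hold.
\begin{itemize}
\item[(Aff)] Each affine slot of $q$ is used at most once in total, as the head slot or as the image of a captured slot.
\item[(Src)] Each colour $k$ has at most one \emph{source}. The possible sources are: the entry $e$, if $\delta(e)(k)=\mathsf{above}$; each affine argument position $s$ with $\delta(e_s)(k)=\mathsf{below}$; the head, if $e_0$ is static and $\delta(e_0)(k)=\mathsf{below}$; and the rule itself, if $h=\nu$ and its colour is $k$.
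\end{itemize}
A \emph{certificate} is a finite set of states with one refined rule each, containing all the states these rules mention, together with a static initial state for the start symbol.
\end{definition}

Whether a finite object is a certificate is clearly decidable.

A certificate decorates the run. A \emph{refined closure} is a state of a global nonterminal, a name, or a pair $(v,s)$ where $s$ is an argument position at $v$. The entry of a name is $\var_k$, where $k$ is the colour chosen at its binder. The pair $(v,s)$ has state $q_s$ and entry $e_s$, and lies over the closure $(v,j)$ when $s$ is in the $j$-th list.

By induction on depth, every node activates a refined closure lying over its closure. Unless the node is a variable leaf, it receives the state of this refined closure, and each slot of a variable $x$ is bound to a refined closure which lies over $\rho_v(x)$ and has the entry of the slot. Indeed, the root activates the initial state. The child of a call $v$ activates the value of the head slot, or the chosen global state. The formal slots of this child are exactly the argument positions $s$ at $v$, and are bound to the pairs $(v,s)$. The children of a terminal node or binder $v$ activate the pairs $(v,s)$, with the formal slot, if there is one, bound to $z_v$. In all cases, captured slots are bound through the map chosen at the creator.

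We call a node \emph{affine} or \emph{static} according to the entry it activates. As in \S\ref{sec:supports}, each node has a \emph{refined term}, built from states and names, in which a state takes one argument for each of its slots.

\begin{lemma}\label{lem:affine}
An affine refined closure occurs at most once in the refined term at any node, and is activated at most once in the whole run.
\end{lemma}

\begin{proof}
It is created with one occurrence. By (S2), no static refined closure contains an affine one. So an occurrence which is not the head part lies in the value of an affine slot. By (Aff), it has at most one residual in the terms at all the children together. An occurrence which is the head part has no residual.
\end{proof}

\section{From a certificate to a tree decomposition}\label{sec:sound}

We fix a certificate, and define a second tree $\tau$ on the nodes of $R$, with the same root:
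\begin{equation}\label{eq:tau}
\text{the $\tau$-parent of $u$ is }
\begin{cases}
\text{its parent in $R$}&\text{if $u$ is static,}\\
\text{the creator of the closure it activates}&\text{if $u$ is affine.}
\end{cases}
\end{equation}
By Lemma~\ref{lem:affine}, a node has at most one $\tau$-child for each affine argument position. It also has at most one static $\tau$-child. We record these directions in $\tau$, and label each node by its state, or by $\var_k$ for a variable leaf. We show that $\tau$ can be interpreted in the tree of an ordinary scheme, and the run graph in $\tau$.

\begin{lemma}\label{lem:tau}
The labelled tree $\tau$ is MSO-interpretable in the tree of an ordinary scheme. The scheme and the interpretation are computable from the certificate.
\end{lemma}

\begin{proof}
Give each entry the simple type whose arguments are the types given to the entries in its lists, and whose result is $o$. For each state $q$, take two nonterminals $q$ and $\widehat q$, with one parameter for each slot.

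Let $t$ be the right-hand side described by the refined rule of $q$. It is the head applied to the terms $q_s\,\bar x_s$, where $\bar x_s$ lists the images of the captured slots of $q_s$. When the head is $\nu$, we take instead $t=\nu_0(q_s\,\bar x_s\,\var_k)$, reading $\var_k$ as a terminal of arity $0$ and omitting it if $q_s$ has no formal slot. Let $s_1,\dots,s_n$ be the affine argument positions, and let $t^s$ be $t$ with $\widehat{q_s}$ in place of $q_s$ at position $s$. With new terminals $\langle q\rangle$ and $\#$, the rules are
\[
q\,\bar x\to\langle q\rangle\ t\ t^{s_1}\cdots t^{s_n}
\qquad\text{and}\qquad
\widehat q\,\bar x\to\#\,(q\,\bar x)\ .
\]
Let $R^+$ be the tree generated from the initial state. A downward path in $R^+$ is \emph{plain} if it leaves each node labelled by some $\langle q\rangle$ through the first child.

By induction along $\tau$, we associate with each node $u$ a node $u^+$ of $R^+$ at which the term being rewritten is the refined term at $u$, with each name replaced by its entry. In particular, this term has no hats. The root is sent to the root. If $u$ is static with parent $v$, then $u^+$ is the first child of $v^+$.

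Now let $s$ be an affine argument position at $v$. The plain paths from the child of $v^+$ that corresponds to $t^s$ replay the run below $v$, with a hat on $(v,s)$ and on nothing else. By Lemma~\ref{lem:affine}, they meet no node $\#$ if $(v,s)$ is never activated, and exactly one if it is activated at a node $u$. In that case we let $u^+$ be the child of this node $\#$. The only occurrence of the hat has just been consumed, so the invariant holds.

Distinct $\tau$-children of $v$ are sent below distinct children of $v^+$, so the map $u\mapsto u^+$ is injective. The child relations just described are MSO-definable in $R^+$, and so is the set of nodes which they reach from the root.
\end{proof}

We next recover the edges of $R$ which are missing from $\tau$. The \emph{addresses} of an entry $e$ are the empty word $\varepsilon$ and, if $e$ is affine, the words $s\pi$, where $s$ is a position in a list of $e$ and $\pi$ is an address of the entry at $s$. Each address leads to an entry. A \emph{port} of a node $v$ is a triple $(v,s,\pi)$ with $s$ a slot, or a triple $[v,s,\pi]$ with $s$ an argument position, where $\pi$ is an address of the entry at $s$. The number of ports of a node is bounded.

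Let $\sim$ be the equivalence relation generated by the following \emph{links}, for all $\pi$.
\begin{itemize}
\item[(L1)] If $u$ activates the affine pair $(v,s)$, and the captured slot $s'$ of $u$ is mapped to the slot $s''$ of $v$, then $(u,s',\pi)\sim(v,s'',\pi)$.
\item[(L2)] If $u$ activates the affine pair $(v,s)$, and $s'$ is a formal slot of $u$, then $(u,s',\pi)\sim[v,s,s'\pi]$.
\item[(L3)] If $v$ is a call with affine head slot $s$, and $s'$ is an argument position at $v$, then $(v,s,s'\pi)\sim[v,s',\pi]$.
\item[(L4)] If $v$ is a call with static child $u$, and $s'$ is an argument position at $v$, then $(u,s',\pi)\sim[v,s',\pi]$.
\end{itemize}
Each link stays at one node or crosses one edge of $\tau$, and is determined by the labels. A set of ports is coded by a bounded number of sets of nodes, so $\sim$ is MSO-definable in $\tau$. Linked ports lead to the same entry.

\begin{lemma}\label{lem:ports}
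\begin{enumerate}
\item If an affine slot $s$ of $u$ is bound to $(w,s')$, then $(u,s,\pi)\sim[w,s',\pi]$ for all $\pi$.
\item If $u$ is the child of a call $v$, then $(u,s,\pi)\sim[v,s,\pi]$ for all formal slots $s$ of $u$ and all $\pi$.
\item Distinct ports of the form $[w,s,\varepsilon]$ are not equivalent.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (1) and (2) together by induction on the depth of $u$ in $R$. For static $u$, assertion (2) is (L4). Otherwise the head slot $s_0$ of $v$ is affine, and is bound to some $(w,s')$. By (L2), assertion (1) at $v$, and (L3),
\[
(u,s,\pi)\ \sim\ [w,s',s\pi]\ \sim\ (v,s_0,s\pi)\ \sim\ [v,s,\pi]\ .
\]
For (1), if the slot is formal then $u$ is the child of a call, and (2) applies. If it is captured, then $u$ is affine by (S2), and we use (L1) and the induction hypothesis.

For (3), we give ports partial values. The value of a port with empty address is the refined closure bound to the slot, or created at the argument position. For an address $s'\pi$, take the value at the empty address. If it is activated, at a node $u$ which is unique by Lemma~\ref{lem:affine}, the value of the port is that of $(u,s',\pi)$. Otherwise it is undefined. Each of (L1)--(L4) relates ports whose values are equal or both undefined. The value of $[w,s,\varepsilon]$ is $(w,s)$, which proves (3).
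\end{proof}

We turn to the binding edges. Label the edge of $\tau$ above a node by $\delta(e)$, where $e$ is the entry which the node activates. This edge \emph{carries} $k$ if $k\in\dom\,\delta(e)$. A \emph{$k$-component} is a connected component of the forest which keeps only the edges carrying $k$.

\begin{lemma}\label{lem:names}
A $k$-component contains at most one binder of colour $k$. Every variable leaf labelled $\var_k$ lies in the $k$-component of its binder.
\end{lemma}

\begin{proof}
An edge carrying $k$ is a source of $k$, in the sense of (Src), for exactly one of its endpoints. Suppose that $v_0,\dots,v_n$ is a path of such edges between two distinct binders of colour $k$. Since $v_0$ is its own source, the first edge is a source for $v_1$. The second edge is then a source for $v_2$, and so on. So $v_n$ has two sources, which is impossible.

For the second assertion, let $z$ be a name of colour $k$, and let $X$ be the $k$-component of its binder. We prove the following by induction on the depth of $u$ in $R$: if a static slot $s$ of $u$, with entry $e$, is bound to a refined closure whose term contains $z$, then $k\in N(e)$ and $u\in X$. There are four cases.
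\begin{itemize}
\item The slot is formal and $u$ is the child of a binder. Then the slot is bound to $z$, and $e=\var_k$. The edge from $u$ to the binder carries $k$ by (S1).
\item The slot is formal and $u$ is the child of a call $v$. The static pair $(v,s)$ contains $z$ through a static slot of $v$. By induction and (S2), we have $v\in X$ and $k\in N(e)$. Lemma~\ref{lem:ports}(2) gives a chain of links from $v$ to $u$ whose ports all lead to $e$. By (S1) and the definition of $\col$, every edge crossed by one of these links carries all of $N(e)$. So $u\in X$.
\item The slot is captured and $u$ is affine. It has the same value and entry as a slot of the $\tau$-parent of $u$. By induction, $k\in N(e)$ and this parent is in $X$. The edge above $u$ carries $k$ by (S1).
\item The slot is captured and $u$ is static. Induction at the creator gives $k\in N(e)$. The parent of $u$ is a call whose static head slot is bound to a refined closure containing $z$, so this parent is in $X$ by induction. The edge above $u$ carries $k$ by (S1).
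\end{itemize}
Finally, the parent of a leaf named $z$ has its head slot bound to $z$, and the edge above the leaf carries $k$.
\end{proof}

\begin{prop}\label{prop:sound}
If the scheme has a certificate, then its B\"ohm graph has finite tree-width and is MSO-interpretable in the tree of an ordinary scheme. That scheme and the interpretation are computable from the certificate.
\end{prop}

\begin{proof}
It suffices to treat the run graph. The edges of $R$ are edges of $\tau$, except possibly those leaving a call $v$ with an affine head slot $s$. By Lemma~\ref{lem:ports}, the child of such a call is the $\tau$-child of $w$ in direction $s'$, where $[w,s',\varepsilon]$ is the unique port of this form equivalent to $(v,s,\varepsilon)$. The binding edges are described by Lemma~\ref{lem:names}. So the run graph is MSO-interpretable in $\tau$, and we apply Lemma~\ref{lem:tau}.

For the tree decomposition, let the bag of a node $w$ of $\tau$ contain:
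\begin{itemize}
\item $w$ and its $\tau$-parent;
\item the activation, if any, of each affine pair $(v,s)$ such that $[v,s,\varepsilon]$ is equivalent to a port of $w$;
\item for each colour $k$, the binder of colour $k$ in the $k$-component of $w$, if any.
\end{itemize}
The bags have bounded size by Lemmas~\ref{lem:ports}(3) and~\ref{lem:names}. By the previous paragraph, they cover all edges of the run graph. A given node $u$ lies in its own bag and in those of its $\tau$-children. If $u$ is affine, it also lies in the bags of a connected set containing its $\tau$-parent. If $u$ is a binder, it also lies in the bags of a component containing $u$. Together these nodes form a connected subset of $\tau$.
\end{proof}

\begin{remark}\label{rem:local}
Suppose that the slots of a node $v$ are all static and contain no names. Then the descendants of $v$ are the same in $R$ and in $\tau$, and for these nodes the paths constructed in Lemmas~\ref{lem:ports} and~\ref{lem:names} stay within the subtree of $v$. Hence the same MSO formulas interpret the B\"ohm graph of the term at $v$ in the subtree of $R^+$ rooted at $v^+$.
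\end{remark}

\section{The existence of certificates}\label{sec:complete}

In this section, we assume the conclusion of Proposition~\ref{prop/bounded-ref} and build a certificate.\label{prop/bounded-ref-dummy}
We first construct $\tau$ directly from the run, then colour the names, and finally observe that only finitely many states occur.

Let $K$ be the bound of Proposition~\ref{prop:bounded}. Call a node \emph{affine} if it is the child of a terminal node or of a binder, or if its support has more than $K$ elements. Call it \emph{static} otherwise. The root, the variable leaves and the children of calls to global nonterminals are static. Every closure has at most $K$ affine activations. Define $\tau$ by \eqref{eq:tau}. This tree has bounded degree.

For a node $u$ which is not a variable leaf, define sets of names by
\[
\capt(u)=\bigcup_{x\text{ captured}}\ \bigcup_{u'\in\Act(u,x)}\nm(u')\ ,
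\qquad
\Arg(u)=\bigcup_{y\text{ formal}}\ \bigcup_{u'\in\Act(u,y)}\nm(u')\ ,
\]
where $\nm(u')=\supp(u')$ if $u'$ is static and $\nm(u')=\Arg(u')$ if $u'$ is affine. The recursion is on the type of the activated closure. For a variable leaf, let $\capt(u)=\supp(u)$ and $\Arg(u)=\emptyset$. We attach the set
\[
\cut(u)=\capt(u)\cup\Arg(u)
\]
to the edge of $\tau$ above $u$.

If $u$ is static, then Lemma~\ref{lem:support}(1) shows that every node of $\Act(u,x)$, for $x$ captured, is static. Therefore
\begin{equation}\label{eq:static}
\capt(u)=\supp(u)=\nm(u)\qquad\text{for static }u\ .
\end{equation}
In particular, $\nm(u)\subseteq\cut(u)$ for every node $u$.

\begin{lemma}\label{lem:cutbound}
The sets $\cut(u)$ have bounded size.
\end{lemma}

\begin{proof}
For $B=B_1\To\cdots\To B_n\To o$, put $b(B)=K^2+K\sum_j b(B_j)$. We show by induction on $B$ that the union of the sets $\nm(u)$, over the activations of one closure of type $B$, has at most $b(B)$ elements. The static activations contribute at most $K$ sets of size at most $K$. There are at most $K$ affine activations, and each contributes at most $\sum_j b(B_j)$ names by (R1) and induction. Finally, $\cut(u)$ is contained in the union of boundedly many such sets, one for each variable of $u$.
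\end{proof}

Say that nodes are \emph{joined along} a set $Z$ of names if they are connected in $\tau$ by edges whose cuts contain $Z$.

\begin{lemma}\label{lem:trail}
Let $u$ be the child of a call whose head is a variable. Then $u$, the nodes of its trail, and the creator of its closure are all joined along $\nm(u)$.
\end{lemma}

\begin{proof}
We use induction on the depth of $u$ in $R$. Let $v_0,\dots,v_n$ be the trail, and let $w$ be the creator, which is the parent of $v_n$ in $R$.

For $i<n$, we have $\nm(u)\subseteq\capt(v_i)$. If $v_i$ is affine, its $\tau$-parent is $v_{i+1}$, so these two nodes are joined along $\nm(u)$. If $v_i$ is static, then it is the child of a call whose head is a variable, because it has a captured variable. By induction, $v_i$ is joined to $v_{i+1}$ along $\nm(v_i)$, and this set is $\capt(v_i)$ by \eqref{eq:static}.

Next, $\nm(u)\subseteq\Arg(v_n)$. If $v_n$ is static or is the child of a binder, its $\tau$-parent is $w$. Otherwise $v_n$ is an affine child of a call whose head is a variable, and $w$ is the first node of the trail of $v_n$. By induction, $v_n$ is joined to $w$ along $\nm(v_n)=\Arg(v_n)$.

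Finally, the $\tau$-parent of $u$ is $v_0$ or $w$, and $\nm(u)\subseteq\cut(u)$.
\end{proof}

For a name $z$, let $X_z$ be the set of nodes joined to its binder along $\{z\}$. This is a connected subset of $\tau$.

\begin{lemma}\label{lem:connected}
If $z\in\cut(u)$, then $u$ and its $\tau$-parent belong to $X_z$.
\end{lemma}

\begin{proof}
We first show that $u\in X_z$ when $u$ is static and $z\in\supp(u)$, by induction on the depth of the creator of its closure. For a variable leaf this is Lemma~\ref{lem:trail}. Otherwise $z\in\supp(u')$ for some $u'\in\Act(u,x)$ with $x$ captured. The node $u'$ is static and activates an older closure, so $u'\in X_z$. As $u$ is on the trail of $u'$, Lemma~\ref{lem:trail} gives $u\in X_z$.

Next, $z\in\nm(u)$ implies $u\in X_z$ for all $u$, by induction on types. The static case has just been treated. In the affine case, $z\in\nm(u')$ for some $u'\in\Act(u,y)$ with $y$ formal. Then $u'\in X_z$ by induction, and $u\in X_z$ by Lemma~\ref{lem:trail}.

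Now let $z\in\cut(u)$. Either $u$ is a leaf named $z$, or $u$ is on the trail of a node $u'$ with $z\in\nm(u')$. In both cases $u\in X_z$. Its $\tau$-parent is then in $X_z$ as well.
\end{proof}

A node in $X_z$ is the binder of $z$, or is incident to an edge whose cut contains $z$. By Lemma~\ref{lem:cutbound}, there is therefore a number $n_0$ such that each node lies in at most $n_0$ of the sets $X_z$. Colour the names greedily, in order of the $\tau$-depth of the top node of $X_z$. Any earlier set which meets $X_z$ contains its top node. So $n_0$ colours suffice to ensure that
\begin{equation}\label{eq:colours}
\text{distinct names }z,z'\text{ with }X_z\cap X_{z'}\neq\emptyset\text{ have distinct colours.}
\end{equation}

\begin{prop}\label{prop:complete}
If the B\"ohm graph has no $r$-biclique, for some $r\ge2$, then the scheme has a certificate.
\end{prop}

\begin{proof}
We define an entry $e(u)$ for every node $u$, by induction on types. Its kind is that of $u$. If $u$ is static, $N(e(u))$ is the set of colours of $\supp(u)$. The domain of $\delta(e(u))$ is the set of colours of $\cut(u)$. The colour of $z\in\cut(u)$ is sent to $\mathsf{below}$ if the binder of $z$ is in the $\tau$-subtree rooted at $u$, and to $\mathsf{above}$ otherwise. This is unambiguous by Lemma~\ref{lem:connected} and \eqref{eq:colours}.

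The list of $e(u)$ for a formal variable $y$ is $L(\Act(u,y))$. Here, for a set $U$ of activations of one closure, $L(U)$ is a list, in some chosen order, with one position for each affine $u'\in U$, holding $e(u')$, and one position for each distinct entry of a static member of $U$. Note that a variable leaf of colour $k$ has entry $\var_k$. By induction on types, $\col(e(u))$ and $\Arg(e(u))$ are the sets of colours of $\nm(u)$ and $\Arg(u)$.

For a node $u$ with nonterminal $F$, let $q(u)=(F,e(u),\Gamma)$, where $\Gamma(x)=L(\Act(u,x))$. This is a state: (S1) holds by the definition of $\cut(u)$, and (S2) holds by \eqref{eq:static} and the sentence before it. Each list has at most $K$ affine positions and no repeated static entry. By induction on types, only finitely many entries and states occur.

For each state which occurs, choose a node $v$ with that state, and read off a refined rule from $v$.
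\begin{itemize}
\item Suppose that $v$ is a call with child $u$. If the head is a variable $x$, then $u\in\Act(v,x)$, and we take the corresponding slot as head slot. If the head is global, we take the state $q(u)$. In both cases $e_0=e(u)$. By (R2), the $j$-th argument list is $L(U_j)$, where $U_j$ is the set of all activations of $(v,j)$.
\item If $v$ is a terminal node or a binder, the argument lists consist of the entries of its children. The colour of a binder is that of its name. By (R1), the list of the entry of its child is then empty or $(\var_k)$, as required.
\end{itemize}
An affine argument position $s$ corresponds to a single activation $u_s$. For a static position, choose any static activation $u_s$ of the relevant closure with that entry. Put $q_s=q(u_s)$. By (R3), we have $\Act(u_s,x)\subseteq\Act(v,x)$. Map an affine slot of $x$ at $u_s$ to the slot of the same activation at $v$, and a static slot to the slot with the same entry.

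Condition (Aff) follows from the disjointness in (R3). For (Src), each source of a colour $k$ comes from a name of that colour which is bound at $v$, or which belongs to the cut of a $\tau$-edge incident to $v$. By Lemma~\ref{lem:connected} and \eqref{eq:colours}, all these names are equal. Different sources would place the binder of this name in different parts of $\tau$: at $v$, outside the subtree of $v$, or in the subtree of a particular $\tau$-child. So there is at most one source.

The state of the root serves as the initial state.
\end{proof}

\section{The dichotomy}\label{sec:dichotomy}

We can now prove the first two theorems of the introduction. We use Ong's theorem \cite{Ong06}: given an ordinary higher-order recursion scheme and an MSO sentence, it is decidable whether the tree generated by the scheme satisfies the sentence.

\medbreak\noindent\textbf{Theorem A.}
\emph{For every closed $\lambda Y$-term $T$, the following are equivalent: (1) some finite graph is not a minor of $\BG(T)$; (2) $\BG(T)$ has finite tree-width; (3) $\BG(T)$ is MSO-interpretable in the tree generated by an ordinary higher-order recursion scheme; (4) the MSO theory of $\BG(T)$ is decidable.}

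\begin{proof}
By Lemma~\ref{lem:wild}, each of (1) and (4) implies that there is no $r$-biclique for some $r\geq2$. Proposition~\ref{prop:complete} then gives a certificate, and Proposition~\ref{prop:sound} gives (2) and (3). Condition (2) implies (1), since minors do not increase tree-width. Condition (3) implies (4) by Ong's theorem.
\end{proof}

The proof shows that the four conditions are also equivalent to the absence of an $r$-biclique for some $r$, and to the existence of a certificate.

\medbreak\noindent\textbf{Theorem B.}
\emph{There is an algorithm which, given $T$ and an MSO sentence $\varphi$, halts exactly when $\BG(T)$ has finite tree-width, and then decides whether $\BG(T)\models\varphi$. It halts in particular when $\BG(T)$ is planar, and when there is a bound on the number of occurrences of each variable in the B\"ohm tree.}

\begin{proof}
Translate $T$ into a scheme and search for a certificate. If one is found, translate $\varphi$ through the interpretation of Proposition~\ref{prop:sound} and apply Ong's theorem. A planar B\"ohm graph has no $3$-biclique. If each variable has fewer than $r$ occurrences, there is no $r$-biclique.
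\end{proof}

\section{MSO theories and profinite words}\label{sec:profinite}

We finally return to the terms $M_w$ of the introduction. We use one further result, due to Salvati and Walukiewicz \cite{SW15b}. For every MSO sentence $\psi$ on ranked trees, one can construct a model of the $\lambda Y$-calculus, finite and computable at each type, in which the value of a closed term of type $o$ determines whether its B\"ohm tree satisfies $\psi$.

\medbreak\noindent\textbf{Theorem C.}
\emph{If the graphs $\BG(M_w)$ have bounded tree-width, then for every MSO sentence $\varphi$ the language $\{w\mid\BG(M_w)\models\varphi\}$ is regular, and an automaton for it can be computed from $M$ and $\varphi$. Otherwise it is undecidable, given $\varphi$, whether this language is empty.}

\begin{proof}
Let $\Delta=\{a_1,\dots,a_n\}$. For a tuple $\bar y$ of $l$ Church words, write $\bar y\cdot a$ for the tuple obtained by appending $a$ to each component. With a new terminal $\mathsf{br}$, consider the rule
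\[
S\,\bar y\ \to\ \mathsf{br}\ \big({\downarrow_A}(M\,\bar y)\big)\ \big(S\,(\bar y\cdot a_1)\big)\cdots\big(S\,(\bar y\cdot a_n)\big)\ ,
\]
started from $S$ applied to empty words and put in the form \eqref{eq:rule}. The run has a node $v_w$ with nonterminal $S$ for each word $w$. The B\"ohm graph is a tree of nodes $\mathsf{br}$ from which the graphs $\BG(M_w)$ hang. It has finite tree-width exactly when these graphs have bounded tree-width.

Suppose that they do. The closures in the environment of $v_w$ contain no names, so their activations have empty support. In the certificate of Proposition~\ref{prop:complete}, the states of $S$ therefore have only static slots. Search for a certificate with this property. The refined term at $v_w$ has the form $q_w\,\bar t_w$, where $\bar t_w$ is a tuple of closed terms of the ordinary scheme of Lemma~\ref{lem:tau}. By Remark~\ref{rem:local}, we can compute a sentence $\psi$, independent of $w$, such that $\BG(M_w)\models\varphi$ if and only if the tree of $q_w\,\bar t_w$ satisfies $\psi$.

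The state $q_{wa}$ depends only on $q_w$ and $a$. The terms $\bar t_{wa}$ are applicative combinations of $\bar t_w$ and nonterminals, which also depend only on $q_w$ and $a$. So a deterministic finite automaton reading $w$ can compute $q_w$ and the values of $\bar t_w$ in the model for $\psi$. These data determine whether $\BG(M_w)\models\varphi$.

Suppose now that the tree-width is unbounded. Then the B\"ohm graph of the scheme has an $r$-biclique for every $r\ge2$. Two disjoint patches cannot both meet two of the hanging graphs, since both would contain the root of each. So all the binders of the biclique lie in one graph $\BG(M_w)$, and restricting the patches gives an $r$-biclique in that graph. The reduction in the proof of Lemma~\ref{lem:wild} now applies to the family of the graphs $\BG(M_w)$.
\end{proof}

In the bounded case, the theorem gives a homomorphism of Boolean algebras from MSO sentences, up to equivalence, to regular languages over $\Delta$. By Stone duality, the map sending $w$ to the MSO theory of $\BG(M_w)$ extends uniquely to a continuous map from the space $\widehat{\Delta^*}$ of profinite words to the Stone space of that algebra of sentences.

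The one-letter case concerns the operator $\Omega_B$ of \cite[\S7]{GMM23}, which is the limit of the Church numerals $n!$ at type $B$. Let $E$ be a closed expression built from $\lambda$-terms and operators $\Omega_B$. Let $E_n$ be the normal form obtained by replacing each of these operators by the numeral $n$, so that $E_{n!}$ converges to the profinite $\lambda$-term denoted by $E$. If the graphs $\BG(E_n)$ have bounded tree-width, then the set of $n$ with $\BG(E_n)\models\varphi$ is effectively ultimately periodic. Hence the truth value of $\varphi$ in $\BG(E_{n!})$ is eventually constant, and this limit is computable.

\section{Conclusion}

We have shown that Ong's theorem extends to a B\"ohm tree with binders exactly when the resulting graph has finite tree-width. We have also shown that B\"ohm graphs admit no intermediate case: those of infinite tree-width have every finite graph as a minor. The same boundary governs the effective regularity of MSO properties of simply typed functions on words.

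Two questions remain open. Our algorithm recognizes the terms of finite tree-width by finding a certificate, and we have not shown that the remaining terms can also be recognized. Moreover, the limit theory of \S\ref{sec:profinite} is attached to an expression. We do not know whether two expressions of bounded tree-width which denote the same profinite $\lambda$-term always have the same limit theory.

\end{document}
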